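# $p$-divisible groups, power series and strongly divisible modules

Claude

*Autonomous unpublished manuscript*

Contents

1. Introduction
2. Preliminaries
3. The classification

## 1. Introduction

Throughout, $p$ is an odd prime, $k$ a perfect field of characteristic $p$, $W$ its ring of Witt vectors and $K_0=W[1/p]$. We are given a totally ramified extension $K/K_0$ of finite degree $e$, with ring of integers $\mathcal O_K$, and a uniformizer $\pi$ with minimal polynomial $E(u)\in W[u]$. Groups are always commutative.

We give a new proof of Breuil's classification of $p$-divisible groups over $\mathcal O_K$, for every $e$ and every $k$. The only substantial result it uses is classical Dieudonné theory over the field $k$.

Fontaine [Fo, IV] classified these groups for $e<p-1$ by means of power series with integral derivatives. For large $e$, his method describes the groups only up to isogeny. Breuil [Br] removed the restriction on $e$. He first classifies finite flat group schemes, using the syntomic topology, crystalline Dieudonné theory [BBM] and Raynaud's embedding theorem, and then passes to the limit. The shortest proof we know is Kisin's [Ki, Appendix A]. Besides the classical theory over $k$, it takes as given the Dieudonné crystal and the deformation theorem of Grothendieck and Messing [Me], and applies them along the rings $\mathcal O_K/\pi^i$. Other approaches, valid over more general bases, go through displays ([Zi], [VZ], [La], [HL]) or prismatic cohomology [AL].

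Write $q(n)=\lfloor n/e\rfloor$ and $u_n=u^n/q(n)!$. Let $S\subset K_0[[u]]$ be the ring of series $\sum w_nu_n$ with $w_n\in W$ and $w_n\to0$, and let $\mathrm{Fil}^1S$ be the kernel of $S\to\mathcal O_K$, $u\mapsto\pi$. Extend the Frobenius $\phi$ of $W$ to $K_0[[u]]$ by $\phi(u)=u^p$. Then $c=\phi(E)/p$ is a unit of $S$.

A *strongly divisible module* is a finite free $S$-module $M$ equipped with:

- a submodule $\mathrm{Fil}^1M\supset\mathrm{Fil}^1S\cdot M$ such that $M/\mathrm{Fil}^1M$ has no $p$-torsion;
- a $\phi$-semilinear map $\phi_1:\mathrm{Fil}^1M\to M$ whose image generates $M$, such that $\phi_1(sm)=\frac{\phi(s)}{pc}\phi_1(Em)$ for $s\in\mathrm{Fil}^1S$ and $m\in M$.

Morphisms are the linear maps compatible with $\mathrm{Fil}^1$ and $\phi_1$.

THEOREM 1.1 (Breuil [Br, Th. 1.1]). *The category of $p$-divisible groups over $\mathcal O_K$ is anti-equivalent to the category of strongly divisible modules. Groups of height $h$ correspond to modules of rank $h$.*

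The proof uses no crystal, site, display or deformation theorem, and it treats connected and étale groups together. We run Fontaine's construction with coefficients in the $u$-adic completion $A$ of $S$ instead of $W$. This gives two explicit functors $C$ and $C^1$, which are quotients of a module of power series. Homomorphisms into them attach a group to a module and a module to a group. At $u=0$ one finds Dieudonné theory over $k$.

The main observation is that, whatever the ramification, every $u$-adic graded piece of $C$ and $C^1$ is the group of Witt covectors. Everything then lifts from $u=0$: points by a geometric series (3.1.2), representability by Hensel's lemma (3.1.3), and elements of the module by the injectivity of the covectors (3.2.1).

The closest earlier work is [Fo, IV], whose plan we follow. Defining both functors as homomorphisms into one filtered object is taken from [Br]. Geometric series in Frobenius go back to Honda [Ho]. The use of Taylor's formula in (2.3.1) is that of Fontaine and of Katz [Ka, §5]. A completed divided power ring like $A$ is used by Faltings [Fa], and the change of rings (2.1.2) is of a kind familiar from the theory of windows. Bondarko and Vostokov [BV] classified formal groups over ramified bases by their logarithms, with different invariants.

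We do not revisit the results of [Br] on finite group schemes and crystalline representations. Our functors are constructed directly, and no comparison with the crystalline ones is used or proved.

## 2. Preliminaries

We define the rings, the functors $C$ and $C^1$, and the two functors of the classification. We then restate the theory over $k$ in these terms. Divisibility by $u^n$ always refers to the ambient ring of power series with coefficients in a field.

2.1. *The ring $A$ and its modules.* Let
$$A=\Big\{\sum_{n\ge0}w_nu_n\ :\ w_n\in W\Big\}\subset K_0[[u]],$$
with no condition on the $w_n$. It is a $u$-adically closed subring containing $S$. An element of $S$ or $A$ is a unit exactly when its constant term is a unit of $W$.

LEMMA 2.1.1. (1) *The substitution $u\mapsto\pi$ defines a surjection $A\to\mathcal O_K$, continuous for the $u$-adic topology, which sends $u_n$ into $\pi\mathcal O_K$ for $n\ge1$.*

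(2) *Its kernel $J$ is stable under $x\mapsto x^m/m!$ for $m\ge1$.*

(3) *We have $\phi(A)\subset S$, $\phi(J)\subset pS$, and $\phi(x)\equiv x^p \bmod pA$ for $x\in A$.*

*Proof.* Since $v_p(q!)\le q/(p-1)$, we have $v_p(\pi^n/q(n)!)\ge\frac ne\cdot\frac{p-2}{p-1}$. This gives (1), and is the only place where $p\ne2$ is needed.

Let $I\subset A$ be the ideal of series divisible by $u^e$. It maps into $p\mathcal O_K$, because $v_p(q!)<q$ for $q\ge1$. As $A/(pA+I)=k[u]/u^e=\mathcal O_K/p$, we get $J\subset pA+I$. For $n\ge e$ we have $u_n^m/m!\in A$, because $m!\,(q!)^m$ divides $(mq)!$ for $q\geq 1$. By the multinomial formula, all elements of $pA+I$ have their divided powers in $A$. Since $\mathcal O_K$ is torsion free, (2) follows.

Finally $\phi(u_n)=\frac{q(pn)!}{q(n)!}u_{pn}$, and this coefficient is divisible by $p^{q(n)}$. Hence $\phi(A)\subset S$ and $\phi(I)\subset pS$, so $\phi(J)\subset pS$. The congruence holds on $W[u]$, and on $I$ both sides lie in $pA$. So it holds on $A=W[u]+I$. $\square$

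Let $(B,J_B)$ be one of $(S,\mathrm{Fil}^1S)$, $(A,J)$, $(W,pW)$. A *strongly divisible module over $B$* is a finite free $B$-module $M$ with a submodule $\mathrm{Fil}^1M\supset J_BM$ and a $\phi$-semilinear map $\phi:M\to M$, subject to three conditions:

- $M/\mathrm{Fil}^1M$ is free over $B/J_B$;
- $\phi(\mathrm{Fil}^1M)\subset pM$;
- the image of $\phi_1=\phi/p:\mathrm{Fil}^1M\to M$ generates $M$.

For $B=S$ this is the definition of §1, with $\phi(m)=c^{-1}\phi_1(Em)$.

Since $B$ is local, $M$ has an *adapted basis* $e_1,\dots,e_h$, meaning that
$$\mathrm{Fil}^1M=\bigoplus_{i\le d}Be_i\oplus\bigoplus_{i>d}J_Be_i .$$
We call $d$ the *dimension* of $M$. The set $\phi(J_B)/p$ contains a unit, so the third condition says that
$$\phi_1(e_1),\dots,\phi_1(e_d),\ \phi(e_{d+1}),\dots,\phi(e_h)\tag{a}$$
is a basis of $M$. Let $\Psi\in\mathrm{GL}_h(B)$ be the matrix whose rows are the coordinates of these elements.

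There are base change functors along $S\to A$ and along $A\to W$, $u\mapsto0$. They keep an adapted basis and replace $\Psi$ by its image. The second is written $M\mapsto\bar M$. Note that $J$ maps onto $pW$, since $E\in J\subset pA+I$.

LEMMA 2.1.2. *Base change is an equivalence between strongly divisible modules over $S$ and over $A$.*

*Proof.* For $M$ over $A$, let $M^\flat$ be the $S$-span of $\phi_1(\mathrm{Fil}^1M)$. By (2.1.1)(3), it is the free $S$-module on the basis (a). It contains $\phi(M)=c^{-1}\phi_1(EM)$. Put $\mathrm{Fil}^1M^\flat=M^\flat\cap\mathrm{Fil}^1M$.

As $S/\mathrm{Fil}^1S=A/J$, we have $M^\flat/\mathrm{Fil}^1M^\flat=M/\mathrm{Fil}^1M$, and an adapted basis of $M^\flat$ is adapted for $M$. Its matrix $\Psi$ has entries in $S$ and is invertible over $A$, hence over $S$. So $M^\flat$ is strongly divisible and $A\otimes_SM^\flat=M$. Conversely, for $M'$ over $S$, the basis (a) shows that $(A\otimes_SM')^\flat=M'$. $\square$

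From now on $B$ is $A$ or $W$, and $\Lambda=B/J_B$ is accordingly $\mathcal O_K$ or $k$.

2.2. *Smooth formal groups.* A *test ring* over $\Lambda$ is a ring
$$R=(W'\otimes_W\Lambda)[[Y_1,\dots,Y_r]],$$
where $r\ge0$ and $W'=W(k')$ with $k'/k$ finite. Morphisms are all local $\Lambda$-algebra homomorphisms.

A *smooth formal scheme* is a disjoint union $X=\coprod\mathrm{Spf}\,R_i$ with the $R_i$ test rings. These are stable under finite products, and each one over $k$ lifts to $\mathcal O_K$. For a functor $\mathcal F$ on test rings, put $\mathcal F(X)=\prod\mathcal F(R_i)$. By Yoneda's lemma, this is the set of morphisms $X\to\mathcal F$. A bar over a test ring or a formal scheme denotes reduction modulo $\pi$.

We use three standard facts.

(i) The functor $G\mapsto\varinjlim G[p^n]$ embeds $p$-divisible groups over $\Lambda$ fully faithfully into smooth formal groups, and multiplication by $p$ is finite and faithfully flat on them [Ta, §2.2 and §2.4].

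(ii) A smooth formal group $G$ over $\mathcal O_K$ is $p$-divisible of height $h$ if $\bar G$ is. Indeed, multiplication by $p$ is finite flat of degree $p^h$, by Nakayama's lemma and the flatness of $G$. A point with values in an Artinian local ring is killed by a power of $p$, because its residual point is, and the kernel of reduction is a successive extension of $k$-vector spaces.

(iii) A $p$-divisible group has no nonzero homomorphism to $\mathbf G_a$ over $k$, $\mathcal O_K/p$ or $\mathcal O_K$. In the first two cases an additive function $r$ satisfies $[p]^*r=pr=0$, and $[p]^*$ is injective. Over $\mathcal O_K$, it follows by induction that $r$ is divisible by every power of $p$.

2.3. *The functors $C$ and $C^1$.* For a test ring $R$ as above, let $\mathcal K_R$ be $W'[1/p][[u,Y]]$ if $\Lambda=\mathcal O_K$, and $W'[1/p][[Y]]$ if $\Lambda=k$. Inside $\mathcal K_R$, put
$$A_R=(W'\otimes_WB)[[Y]],\qquad J_R=(W'\otimes_WJ_B)[[Y]],$$
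$$P_R=\{f\in\mathcal K_R:\ \partial f/\partial Y_i\in A_R\text{ for all }i\}.$$
These three $B$-modules are closed for the $(u,Y)$-adic topology, and $A_R/J_R=R$. The ideals $J_R$ and $pA_R$ of $A_R$ are stable under divided powers.

Extend $\phi$ to $\mathcal K_R$ by $\phi(Y_i)=Y_i^p$. It lifts the Frobenius of $A_R/p$, and $\phi(J_R)\subset pA_R$. Also $\phi(P_R)\subset pP_R$, because $\partial_i(\phi f/p)=Y_i^{p-1}\phi(\partial_if)$. Define
$$C(R)=P_R/A_R,\qquad C^1(R)=P_R/J_R .$$
They come with four kinds of maps:

- the projection $\iota:C^1\to C$, whose kernel is $\mathbf G_a(R)=R$;
- the map $\phi:C\to C$;
- the map $\phi_1=\phi/p:C^1\to C$;
- for each $s\in J_B$, the multiplication $s:C\to C^1$.

Let $\alpha:R\to R''$ be a morphism. It induces $W'\to W''$, and we may lift each $\alpha(Y_i)$ to an element $y_i\in A_{R''}$ without constant term. We call $y=(y_i)$ *coordinates* of $\alpha$. The substitution $f\mapsto f(y)$ is defined formally on $\mathcal K_R$. It sends $A_R$ to $A_{R''}$ and lifts $\alpha$, by continuity. It sends $P_R$ to $P_{R''}$, by the chain rule.

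LEMMA 2.3.1. *The induced maps on $C$ and $C^1$ do not depend on the coordinates, and they commute with the maps above. Thus $C$ and $C^1$ are functors on test rings.*

*Proof.* For $f\in P_R$, and $y,\epsilon$ without constant term, Taylor's formula gives
$$f(y+\epsilon)-f(y)=\sum_{\nu\ne0}(\partial^\nu f)(y)\,\frac{\epsilon^\nu}{\nu!},\tag{b}$$
where all $(\partial^\nu f)(y)$ lie in $A_{R''}$. If the entries of $\epsilon$ lie in $J_{R''}$, or in $pA_{R''}$, then so does this sum. The first case proves independence of the coordinates.

Let $f^\phi\in P_R$ be obtained by applying $\phi$ only to the coefficients of $f$, viewed as a series in $Y$. Then $(\phi f)(y)=f^\phi(y^p)$ and $\phi(f(y))=f^\phi(\phi y)$. By the second case they are congruent modulo $pA_{R''}$. This proves compatibility with $\phi$ and $\phi_1$. The other compatibilities are clear. $\square$

Now let $\Lambda=\mathcal O_K$. Setting $u=0$ is written $f\mapsto\bar f$. It maps $P_R,A_R,J_R$ onto $P_{\bar R},A_{\bar R},J_{\bar R}$ and respects all the structure. By (2.1.1)(1), it turns coordinates of $\alpha$ into coordinates of $\bar\alpha$. Filter $C(R)$ and $C^1(R)$ by the images of $P_R\cap u^n\mathcal K_R$.

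LEMMA 2.3.2. *These filtrations are separated and complete. Functorially in $R$, we have $\mathrm{gr}^nC(R)=u_nC(\bar R)$. Similarly $\mathrm{gr}^nC^1(R)$ is $u_nC^1(\bar R)$ or $u_nC(\bar R)$. Which case occurs depends only on $n$, and it is the first for $n=0$.*

*Proof.* We have $P_R=\prod_nu_nP_{\bar R}$ and $A_R=\prod_nu_nA_{\bar R}$, and $J_R$ is closed. This gives the first two assertions.

The terms of degree $n$ of the elements of $J$ divisible by $u^n$ form a submodule of $Wu_n$. It contains $E(0)u_n$, so it is $pWu_n$ or $Wu_n$. For $n=0$ it is $pW$. As $J_R$ is a product of copies of $J$, the rest follows. $\square$

2.4. *The functors* Gr *and* Mod. Let $M$ be strongly divisible over $B$. Define $\mathrm{Gr}(M)(R)$ to be the group of pairs of $B$-linear maps $x:M\to C(R)$ and $x^1:\mathrm{Fil}^1M\to C^1(R)$ such that
$$\iota x^1=x|_{\mathrm{Fil}^1M},\qquad x^1(sm)=s\,x(m)\ \ (s\in J_B,\ m\in M),\qquad \phi_1x^1=x\phi_1 .\tag{c}$$

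Let $G$ be a $p$-divisible group over $\Lambda$. Taking homomorphisms of group functors, define
$$\mathrm{Mod}(G)=\mathrm{Hom}(G,C),\qquad\mathrm{Fil}^1\mathrm{Mod}(G)=\mathrm{Hom}(G,C^1).$$
Concretely, these consist of the $f$ in $C(G)$, respectively $C^1(G)$, killed by
$$\delta f=\mu^*f-\mathrm{pr}_1^*f-\mathrm{pr}_2^*f,$$
where $\mu:G\times G\to G$ is the group law. By (2.2)(iii), $\iota$ makes the second a submodule of the first. This submodule contains $J_B\mathrm{Mod}(G)$, and there are induced maps $\phi$ and $\phi_1$, with $\phi=p\phi_1$ on $\mathrm{Fil}^1$.

Once these objects are known to lie in the right categories, evaluation defines natural morphisms
$$G\to\mathrm{Gr}(\mathrm{Mod}(G)),\qquad M\to\mathrm{Mod}(\mathrm{Gr}(M)).\tag{d}$$

2.5. *Dieudonné theory over $k$.* Let $CW$ be the formal group of Witt covectors $a=(\dots,a_{-1},a_0)$ over $k$ [Fo, II]. It carries a $W$-action and the operators $Fa=(\dots,a_{-1}^p,a_0^p)$ and $Va=(\dots,a_{-2},a_{-1})$. A *Dieudonné module* is a finite free $W$-module with a $\phi$-semilinear $F$ and a $\phi^{-1}$-semilinear $V$ such that $FV=VF=p$. The following is the classical theory that we quote.

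THEOREM 2.5.1. (1) [Fo, II, Prop. 5.5] *For a test ring $R$ over $k$, the formula $w(a)=\sum_{n\ge0}p^{-n}\hat a_{-n}^{\,p^n}$, where $\hat a_{-n}\in A_R$ is any lift of $a_{-n}$, defines a $W$-linear isomorphism $CW(R)\to P_R/pA_R$.*

(2) [Fo, III, §1, Th. 1, and §§4, 6] *The functors $H\mapsto\mathrm{Hom}(H,CW)$ and $L\mapsto\mathrm{Hom}_{W,F,V}(L,CW)$ are anti-equivalences between $p$-divisible groups over $k$ and Dieudonné modules, quasi-inverse through the evaluation maps. The height of $H$ is the rank of $L$, and its dimension is $\dim_kL/FL$.*

(3) [Fo, III, §1, Th. 2] *$CW$ is an injective object in the category of formal groups over $k$.*

COROLLARY 2.5.2. *Let $\Lambda=k$.*

(1) *For a $p$-divisible group $H$, every symmetric $2$-cocycle in $C(H\times H)$ or $C^1(H\times H)$ is of the form $\delta g$.*

(2) Gr *and* Mod *are anti-equivalences between strongly divisible modules over $W$ and $p$-divisible groups over $k$, and the maps* (d) *are isomorphisms. Rank corresponds to height, and the dimensions agree.*

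*Proof.* The map $w$ is functorial, and we use it to identify $CW$ with $C^1$. Both $\phi(\hat a_{-n})$ and $\hat a_{-n}^{\,p}$ lift $a_{-n}^p$, so the formula for $w$ gives
$$F=p\,\phi_1,\qquad \iota=\phi_1V,$$
where $p$ is the multiplication $C\to C^1$. The maps $\iota$ and $V$ are surjective with the same kernel $\{(\dots,0,a_0)\}$. Hence $\phi_1:C^1\to C$ is bijective, and both functors are isomorphic to $CW$.

A symmetric $2$-cocycle defines an extension of $H$ by $CW$, and this splits by (2.5.1)(3). This proves (1).

For a strongly divisible module $D$ over $W$, the map $\phi_1:\mathrm{Fil}^1D\to D$ is bijective. The two displayed formulas, with $\iota$ now the inclusion, make $L=\mathrm{Fil}^1D$ a Dieudonné module. This is an equivalence of categories, with inverse $D=W\otimes_{\phi,W}L$. We have $L/FL=\mathrm{Fil}^1D/pD$, so the dimensions agree.

Under this equivalence, $\mathrm{Mod}(H)$ corresponds to $\mathrm{Hom}(H,CW)$. The third condition in (c) says $x=\phi_1x^1\phi_1^{-1}$. The first two then say that $x^1$ commutes with $V$ and with $F$. Thus $\mathrm{Gr}(D)=\mathrm{Hom}_{W,F,V}(L,CW)$, and (2) is (2.5.1)(2). $\square$

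## 3. The classification

We lift (2.5.2)(2) from $u=0$, first for Gr and then for Mod.

3.1. *The group associated to a module.* Let $M$ be strongly divisible over $B$, of rank $h$ and dimension $d$, and fix an adapted basis. For a column vector $\xi\in P_R^h$, put
$$\Phi(\xi)=\Psi^{-1}\cdot{}^t\Big(\frac{\phi\xi_1}p,\dots,\frac{\phi\xi_d}p,\ \phi\xi_{d+1},\dots,\phi\xi_h\Big)\in P_R^h .$$
The additive operator $\Phi$ multiplies the order of vanishing in $u$, and the order of vanishing in $Y$, by at least $p$. Put
$$Z_R=\{\xi\in P_R^h:\ \xi-\Phi\xi\in A_R^h\},\qquad N_R=J_R^d\times A_R^{h-d}\subset Z_R .$$

LEMMA 3.1.1. *We have $\mathrm{Gr}(M)(R)=Z_R/N_R$, with morphisms acting by substitution.*

*Proof.* A pair $(x,x^1)$ satisfying the first two conditions of (c) is determined by the values $x^1(e_i)$ for $i\le d$ and $x(e_i)$ for $i>d$, and these are arbitrary. So it is the class modulo $N_R$ of some $\xi\in P_R^h$.

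It suffices to check the third condition on $e_i$ for $i\le d$, and on $se_i$ for $i>d$ and $s\in J_B$. As $\phi(J_B)/p$ contains a unit, it amounts to $\Psi\Phi\xi\equiv\Psi\xi \bmod A_R^h$. $\square$

For the rest of (3.1), let $B=A$. We write $\bar\Phi$ for the operator attached to $\bar M$.

LEMMA 3.1.2. *The reduction $\mathrm{Gr}(M)(R)\to\mathrm{Gr}(\bar M)(\bar R)$ is surjective.*

*Proof.* Let $\xi_0\in Z_{\bar R}$, viewed as a vector in $P_R^h$ not involving $u$. Then $b=\Phi\xi_0-\bar\Phi\xi_0$ is divisible by $u$, so $\xi=\xi_0+\sum_{n\ge0}\Phi^n(b)$ converges in $P_R^h$. It reduces to $\xi_0$, and $\xi-\Phi\xi=\xi_0-\bar\Phi\xi_0\in A_R^h$. $\square$

PROPOSITION 3.1.3. *Let $X$ be a smooth formal scheme over $\mathcal O_K$ and $\xi:X\to\mathrm{Gr}(M)$ a morphism. If $\bar\xi:\bar X\to\mathrm{Gr}(\bar M)$ is an isomorphism, so is $\xi$.*

*Proof.* By (2.5.2)(2), each component of $X$ is the formal spectrum of a ring $R_1=(W'\otimes_W\mathcal O_K)[[Y_1,\dots,Y_d]]$. On such a component, represent $\xi$ by a vector $\xi(Y)\in Z_{R_1}$, and put
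$$\Delta=(\partial\xi_i/\partial Y_j)_{1\le i,j\le d}\in \mathrm M_d(A_{R_1}).$$

*The matrix $\Delta$ is invertible.* It suffices to show that its constant term $\Delta_0\in \mathrm M_d(W')$ is surjective modulo $p$. Let $v\in W'^d$. The series $\eta=\sum_{n\ge0}\bar\Phi^n(tv,0)$ lies in $Z_{k'[[t]]}$, and $\eta\equiv(tv,0)\bmod t^2$.

The point $\bar\xi(0)+\eta$ of $\mathrm{Gr}(\bar M)$ specializes to $\bar\xi(0)$ at $t=0$. Since $\bar\xi$ is an isomorphism, this point is the class of $\bar\xi(z)$ for some $z\in tW'[[t]]^d$. Comparing coefficients of $t$ in the first $d$ entries gives $\Delta_0z'(0)\equiv v\bmod p$, as required.

Now fix a test ring $R$ over $\mathcal O_K$, and put $N_n=N_R+u^n\mathcal K_R^h$. Then $\bigcap_nN_n=N_R$, since $N_R$ is closed. Let $y\in A_R^d$ be coordinates of an $R$-point of the component, and let $\epsilon\in A_R^d$ be divisible by $u^n$, with $n\ge1$. In Taylor's formula (b), the terms of order at least $2$ are divisible by $u^{2n}$, and the linear term lies in $A_R^h$. Hence
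$$\xi(y+\epsilon)-\xi(y)\equiv(\Delta(y)\epsilon,\,0)\pmod{N_{n+1}}.\tag{e}$$

*Surjectivity on $R$-points.* Let $\eta\in Z_R$. Lift the point of $\bar X(\bar R)$ corresponding to $\bar\eta$ to a point of $X(R)$, with coordinates $y$. Since $N_R$ maps onto $N_{\bar R}$, we have $\eta-\xi(y)\in N_1$.

Suppose that $\eta-\xi(y)\in N_n$. Modulo $N_R$, this difference equals some $\zeta\in Z_R$ divisible by $u^n$. Then $a=\zeta-\Phi\zeta$ lies in $A_R^h$ and is congruent to $\zeta$ modulo $u^{n+1}$. Take
$$\epsilon=\Delta(y)^{-1}\cdot{}^t(a_1,\dots,a_d),$$
which is divisible by $u^n$. By (e), $\eta-\xi(y+\epsilon)\in N_{n+1}$. The successive corrections converge $u$-adically to coordinates $y_\infty$ with $\eta-\xi(y_\infty)\in N_R$.

*Injectivity on $R$-points.* Two points with the same image have the same reduction. So they lie on the same component, induce the same map on $W'$, and have coordinates with $y'-y\in J_R^d+u\mathcal K_R^d$.

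Suppose that $y'-y\in J_R^d+u^n\mathcal K_R^d$. Then the second point also has coordinates $y+\epsilon$, with $\epsilon\in A_R^d$ divisible by $u^n$. By (e), $\Delta(y)\epsilon$ lies in the $A_R$-module $J_R^d+u^{n+1}\mathcal K_R^d$. Hence so do $\epsilon$ and $y'-y$. As $J_R$ is closed, $y'-y\in J_R^d$, and the points coincide. $\square$

COROLLARY 3.1.4. *$\mathrm{Gr}(M)$ is a $p$-divisible group of height $h$ over $\mathcal O_K$, with special fibre $\mathrm{Gr}(\bar M)$.*

*Proof.* By (2.5.2)(2), $\mathrm{Gr}(\bar M)$ is a $p$-divisible group of height $h$. Let $X$ be any smooth formal scheme over $\mathcal O_K$ lifting its underlying formal scheme. Applying (3.1.2) on each component, we lift the identity of $\mathrm{Gr}(\bar M)$ to a morphism $X\to\mathrm{Gr}(M)$. It is an isomorphism by (3.1.3).

So $X$ is a smooth formal group. Its group law reduces to that of $\mathrm{Gr}(\bar M)$, because the reduction map is additive. Now apply (2.2)(ii). $\square$

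*Remark* 3.1.5. The points of the group are explicit. For example,
$$\mathrm{Gr}(M)(\mathcal O_K)=\{\xi\in K_0[[u]]^h:\ \xi-\Phi\xi\in A^h\}\,/\,(J^d\times A^{h-d}).$$

3.2. *The module associated to a group.* Let $G$ be a $p$-divisible group over $\mathcal O_K$. Put $M=\mathrm{Mod}(G)$ and $D=\mathrm{Mod}(\bar G)$.

LEMMA 3.2.1. *The reduction $\mathrm{Fil}^1M\to\mathrm{Fil}^1D$ is surjective.*

*Proof.* Lift a given element of $\mathrm{Fil}^1D\subset C^1(\bar G)$ to some $f\in C^1(G)$. Then $\delta f$ lies in step $1$ of the filtration of $C^1(G\times G)$.

Suppose that $\delta f$ lies in step $n\ge1$. By (2.3.2), its class in $\mathrm{gr}^n$ is $u_n$ times a symmetric $2$-cocycle on $\bar G$ with values in $C$ or $C^1$. By (2.5.2)(1), this cocycle is $\delta g$ for some $g$. Subtract from $f$ a lift of $u_ng$ lying in step $n$. Then $\delta f$ lies in step $n+1$. These corrections converge, and the limit is an element of $\mathrm{Fil}^1M$ with the prescribed reduction. $\square$

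PROPOSITION 3.2.2. *$M$ is a strongly divisible module over $A$, and reduction induces an isomorphism $\bar M\simeq D$.*

*Proof.* We have $\phi_1(\mathrm{Fil}^1D)=D$. By (3.2.1), there are therefore $f_1,\dots,f_h\in\phi_1(\mathrm{Fil}^1M)$ whose reductions form a basis of $D$.

If $f\in M$ lies in step $n$ of the filtration of $C(G)$, its class in $\mathrm{gr}^n$ lies in $u_nD$, by (2.3.2). So there are unique $w_i\in W$ such that $f-u_n\sum w_if_i$ lies in step $n+1$. Since the filtration is separated and complete, every element of $M$ is uniquely of the form $\sum a_if_i$ with $a_i\in A$.

Thus $M$ is free, it is generated by $\phi_1(\mathrm{Fil}^1M)$, and $W\otimes_AM=D$. By (3.2.1), the image of $\mathrm{Fil}^1M$ in $D$ is $\mathrm{Fil}^1D$.

It remains to show that the finitely generated $\mathcal O_K$-module $M/\mathrm{Fil}^1M$ has no $p$-torsion. Let $f\in M$ with $pf=\iota g$ and $g\in\mathrm{Fil}^1M$. Lift $f$ to $\tilde f\in C^1(G)$. Both $r=p\tilde f-g$ and $\delta\tilde f$ are killed by $\iota$, so they are ordinary functions, on $G$ and on $G\times G$ respectively.

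Since $\delta r=p\,\delta\tilde f$, the function $r$ is additive modulo $p$. By (2.2)(iii), $r=pr'$ for some function $r'$. The ring of functions on $G\times G$ has no $p$-torsion, so $\delta(\tilde f-r')=0$. Therefore $f=\iota(\tilde f-r')$ lies in $\mathrm{Fil}^1M$. $\square$

3.3. *The equivalence of categories.* By (3.1.4) and (3.2.2), the functors Gr and Mod exchange strongly divisible modules over $A$ and $p$-divisible groups over $\mathcal O_K$, and both commute with reduction. The evaluation maps (d) over $\mathcal O_K$ therefore reduce to those over $k$, which are isomorphisms by (2.5.2)(2).

THEOREM 3.3.1. *The functors* Gr *and* Mod *are quasi-inverse anti-equivalences between strongly divisible modules over $A$ and $p$-divisible groups over $\mathcal O_K$. Rank corresponds to height.*

*Proof.* The map $G\to\mathrm{Gr}(\mathrm{Mod}(G))$ is an isomorphism by (3.1.3).

The map $M\to\mathrm{Mod}(\mathrm{Gr}(M))$ is a morphism of finite free $A$-modules that is bijective at $u=0$, so it is bijective. On the quotients by $\mathrm{Fil}^1$, it induces a surjection of free $\mathcal O_K$-modules. Their ranks are equal, as one sees at $u=0$. So this surjection is bijective, and the map identifies the two submodules $\mathrm{Fil}^1$.

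The assertion on heights is in (3.1.4). $\square$

Combined with (2.1.2), this proves Theorem 1.1. The anti-equivalence is $G\mapsto\mathrm{Mod}(G)^\flat$, with quasi-inverse $M\mapsto\mathrm{Gr}(A\otimes_SM)$.
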